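\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Circle bundles with prescribed umbilical orbits]{Strictly pseudoconvex circle bundles with prescribed umbilical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that {\it every line bundle of positive degree over an elliptic curve has a real-analytic, positively curved metric whose unit circle bundle has no CR umbilical points.} This answers a question of P. Ebenfelt and N. S. Duong. More generally, over any compact Riemann surface, their index formula is the only restriction on a finite set of umbilical orbits. In particular, the boundary of a smooth, strictly convex, circular domain in $\bC^2$ can have exactly one circle of umbilical points. We also determine which compact three-dimensional CR manifolds with a transverse symmetry can be made free of umbilical points.
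\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a holomorphic line bundle over a compact Riemann surface $X$, and let $h$ be a positively curved Hermitian metric on $L$. The unit circle bundle $M_h\subset L^*$ is a compact, strictly pseudoconvex CR manifold of dimension three, on which $U(1)$ acts freely and transversally. P. Ebenfelt and N. S. Duong \cite[Questions 4.9 and 4.10]{ED} asked:
\smallskip

{\it If $X$ is a torus, can $M_h$ be free of (CR) umbilical points?}
\smallskip

Umbilical points were introduced by S.-S. Chern and J. K. Moser \cite{CM}. In dimension three they are the zeros of a tensor of order six found by E. Cartan \cite{Ca}. On $M_h$ they form a union of orbits, and Cartan's tensor descends to a smooth quadratic differential on $X$. An isolated umbilical orbit therefore has an index in $\frac12\bZ$. It is shown in \cite{ED} that if there are finitely many umbilical orbits, with indices $k_1,\ldots,k_m$, then
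\begin{equation}\label{E:index}
k_1+\cdots+k_m=\chi(X).
\end{equation}
Hence umbilical points exist whenever $X$ is not a torus, and in particular on the boundary of every bounded, strictly pseudoconvex, complete circular domain in $\bC^2$. For the torus, the known evidence pointed the same way. By \cite[Theorem 4.13]{ED}, umbilical points exist as soon as the circle action lies in a two-dimensional abelian group of CR automorphisms. We refer to \cite{Eb} for a survey.

Our first result is that the answer to the question is nevertheless yes.

\begin{theorem}\label{T:torus}
Let $X$ be a complex torus of dimension one and $L\to X$ a holomorphic line bundle of positive degree. Then $L$ has a real-analytic, positively curved metric $h$ such that $M_h$ has no umbilical points.
\end{theorem}

This is the case $m=0$ of a full converse to \eqref{E:index}.

\begin{theorem}\label{T:general}
Let $L$ be a holomorphic line bundle of positive degree over a compact Riemann surface $X$. Let $p_1,\ldots,p_m\in X$, $m\geq0$, be distinct points, and let $k_1,\ldots,k_m\in\frac12\bZ$ satisfy \eqref{E:index}. Then $L$ has a smooth, positively curved metric $h$ such that the umbilical locus of $M_h$ consists exactly of the orbits over $p_1,\ldots,p_m$, and the orbit over $p_j$ has index $k_j$. If $k_j\leq1$ for all $j$, then $h$ can be chosen real-analytic.
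\end{theorem}

\begin{remark}\label{R:main} We add two complements.
\begin{itemize}
\item[(a)] The metric $h$ can be taken arbitrarily $C^\infty$-close to any metric $h_0$ whose curvature form defines a metric of constant Gauss curvature on $X$. Take $X=\bC\bP^1$, $L=\mathcal O(1)$, and the standard $h_0$, so that $M_{h_0}$ is the unit sphere in $\bC^2$. With $m=1$ and $k_1=2$, we obtain {\it a smoothly bounded, strictly convex, complete circular domain in $\bC^2$ whose boundary has exactly one circle of umbilical points.} Thus the analogue for circular domains of Carath\'eodory's conjecture on the two umbilics of a convex surface is false in the smooth category.
\item[(b)] The assumption that the symmetry is a free circle action can be dropped. In Theorem \ref{T:sasaki} we allow any transverse infinitesimal automorphism. Exactly one more orbit space then admits examples without umbilical points, namely the sphere with four cone points of order two.
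\end{itemize}
\end{remark}

Cartan's tensor of $M_h$ is essentially the trace-free Hessian of the Gauss curvature of $X$. We first treat the trace-free Hessian of an arbitrary function, and only afterwards turn that function into a curvature. The starting point is a doubly periodic real function $\varphi$ on $\bC$ such that $\varphi_{zz}$ has no zeros. The existence of such a function is not our discovery, and neither is the idea of using it to produce flat zeros of large index. As we recall it, both occur in the smooth counterexample to the conjectures of Carath\'eodory and Loewner for surfaces in $\bR^3$ announced by L. Alp\"oge \cite{Al}, and \eqref{E:phi} below is a variant of the trigonometric polynomial used there. We rely on no statement from \cite{Al}. The property that we exploit is that $\varphi_{zz}$ omits a whole closed ray. A rapidly oscillating copy of $\varphi$ can then be cut off without creating zeros, much like a corrugation in convex integration \cite{Gr}, and this allows us to cancel zeros on any Riemann surface. The passage to a curvature is a perturbative case of the problem of Kazdan and Warner \cite{KW}.

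Section \ref{S:model} recalls the formula for Cartan's tensor and describes the periodic model, which already gives an explicit example over the square torus. In Section \ref{S:cancel} we cancel zeros and construct isolated zeros of every index. The theorems are proved in Section \ref{S:compact}, and Section \ref{S:concluding} indicates two limits of the construction.

\section{The periodic model}\label{S:model}

All manifolds are connected, and functions are real-valued unless the context indicates otherwise. Let $g=e^u|dz|^2$ be a conformal metric on a Riemann surface. Its Gauss curvature is $K_g=-2e^{-u}u_{z\bar z}$. The $(2,0)$-part of the Hessian of a smooth function $f$ is the smooth quadratic differential
\begin{equation}\label{E:D}
D_gf:=(f_{zz}-u_zf_z)\,dz^2.
\end{equation}
We write $Df$ when the metric is understood. Under a conformal change of metric,
\begin{equation}\label{E:conf}
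D_{e^vg}f=D_gf-\partial v\otimes\partial f.
\end{equation}
If a continuous quadratic differential $q\,dz^2$ has no zeros in a punctured neighborhood of $p$, its {\it index} at $p$ is $-\frac12$ times the winding number of $q$ around $p$. The square of the canonical bundle of a compact surface $X$ has degree $-2\chi(X)$. Therefore the indices of a quadratic differential that is continuous and nonzero off a finite subset of $X$ add up to $\chi(X)$.

Let $M$ be a strictly pseudoconvex CR manifold of dimension three, and let $T$ be an infinitesimal CR automorphism transverse to the contact distribution. After replacing $T$ by $-T$ if necessary, $M$ is locally a rigid hypersurface \cite{BRT},
\begin{equation}\label{E:rigid}
\im w=F(z),\qquad F_{z\bar z}>0,\qquad T=\partial/\partial(\re w).
\end{equation}
The coordinates are determined up to $(z,w)\mapsto(z'(z),w+a(z))$ with $z'$ and $a$ holomorphic, so the {\it transverse metric} $g=F_{z\bar z}|dz|^2$ is well defined on the local orbit space. For $M_h$ it is, up to a constant factor, the metric
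$$
g_h:=-(\log h)_{z\bar z}\,|dz|^2
$$
on $X$, where $h$ also denotes the squared length of a local holomorphic frame. We use the following known fact.

\begin{proposition}[\cite{CL}, \cite{ED}]\label{P:cartan}
A point of the hypersurface \eqref{E:rigid} is umbilical if and only if $D_gK_g$ vanishes at its projection to the $z$-plane.
\end{proposition}

Indeed, the contact form with Reeb field $T$ has no pseudohermitian torsion, so the formula of Cheng and Lee for Cartan's tensor reduces to $Q_{11}=\frac16R_{,11}$, and the Webster curvature $R$ is a constant multiple of $K_g$. In \cite{ED} the criterion is written as the vanishing of
$$
\partial_z\bigl(e^{-u}\partial_z(e^{-u}u_{z\bar z})\bigr)=-\tfrac12e^{-u}\bigl((K_g)_{zz}-u_z(K_g)_z\bigr).
$$
The index of an isolated umbilical orbit is the index of the corresponding zero of $D_gK_g$.

We shall also use that every conformal metric $e^vg_h$ on $X$ with the same area as $g_h$ comes from a metric on $L$. If $\Delta=4e^{-u}\partial_z\partial_{\bar z}$ is the Laplacian of $g_h$, there is a unique $\sigma$ of mean zero with
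\begin{equation}\label{E:potential}
\Delta\sigma=4(e^v-1),\qquad\text{and then}\qquad g_{he^{-\sigma}}=e^vg_h.
\end{equation}

Now write $z=x+iy$ and consider the function
\begin{equation}\label{E:phi}
\varphi(z):=\cos x\cos y-\tfrac14(\cos2x-\cos2y)-\tfrac1{16}(\cos4x-\cos4y).
\end{equation}
With $A(x):=\cos2x+\cos4x$, we have
\begin{equation}\label{E:phizz}
4\varphi_{zz}=\varphi_{xx}-\varphi_{yy}-2i\varphi_{xy}=A(x)+A(y)-2i\sin x\sin y.
\end{equation}
The properties of $\varphi$ that we need are collected in the next statement.

\begin{proposition}\label{P:model}
The function $\varphi_{zz}$ takes no value in $(-\infty,0]$. Consequently, there is $\delta>0$ such that
\begin{equation}\label{E:sector}
|b+t\varphi_{zz}(z)|\geq\delta(|b|+t)
\end{equation}
for all $z\in\bC$, all $t\geq0$, and all $b\in\bC$ with $b=0$ or $|\arg b|\leq\delta$.
\end{proposition}

\begin{proof}
If $\varphi_{zz}$ is real at a point, then $x$ or $y$ lies in $\pi\bZ$, so one of $A(x)$, $A(y)$ equals $2$. The other is at least $-9/8$, since $A(x)=2(\cos2x+\frac14)^2-\frac98$. Thus $4\varphi_{zz}\geq7/8$ at that point.

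It follows that $b+t\varphi_{zz}(z)\neq0$ when $b,t\geq0$ and $b+t=1$. By periodicity and compactness, its modulus has a positive minimum $2\delta$ on this set. By homogeneity, $\bigl||b|+t\varphi_{zz}\bigr|\geq2\delta(|b|+t)$ for all $b\in\bC$ and $t\geq0$. If $|\arg b|\leq\delta$, then $\bigl|b-|b|\bigr|\leq\delta|b|$, and \eqref{E:sector} follows.
\end{proof}

This already answers the question for the square torus $\bC/2\pi(\bZ+i\bZ)$. Put
$$
\psi:=\cos x\cos y-\tfrac18(\cos2x-\cos2y)-\tfrac1{128}(\cos4x-\cos4y),
$$
so that $\psi_{xx}+\psi_{yy}=-2\varphi$. For the metric $g=e^{\eps\psi}|dz|^2$ we get
\begin{equation}\label{E:explicit}
K_g=\eps\varphi e^{-\eps\psi},\qquad D_gK_g=\bigl(\eps\varphi_{zz}+O(\eps^2)\bigr)dz^2,
\end{equation}
uniformly on the torus. For small $\eps>0$ there are no zeros. By \eqref{E:potential}, a constant multiple of $g$ equals $g_h$ for a metric $h$ on any given line bundle of positive degree, and $M_h$ has no umbilical points.

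\section{Cancelling and prescribing zeros}\label{S:cancel}

In the next two statements, $Y$ is a Riemann surface, compact or not, with a conformal metric. We begin with a standard general position argument.

\begin{lemma}\label{L:finite}
Let $f\in C^\infty(Y)$, and suppose that the zero set of $Df$ is compact. For every $\eta>0$ there is $\tilde f\in C^\infty(Y)$, equal to $f$ outside a compact set, such that $|\tilde f-f|<\eta$ and $D\tilde f$ has finitely many zeros.
\end{lemma}

\begin{proof}
Let $U$ be a relatively compact open neighborhood of the zero set. At the center of a coordinate chart, $D(\re az^2)=a\,dz^2$ for every $a\in\bC$. Hence there are $\chi_1,\ldots,\chi_l\in C_c^\infty(Y)$ such that the $D\chi_i$ span the space of quadratic differentials over $\bR$ at every point of $\overline U$. Put $f_t=f+\sum t_i\chi_i$. Since $|Df|$ is bounded below on the compact set $\bigcup_i\supp\chi_i\setminus U$, the zero set of $Df_t$ is a compact subset of $U$ for small $t\in\bR^l$. By the parametric transversality theorem, for almost every such $t$ these zeros are nondegenerate, and so finite in number.
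\end{proof}

The main step is the following.

\begin{proposition}\label{P:cancel}
Let $f\in C^\infty(Y)$. Suppose that $Df$ has finitely many zeros and that their indices add up to $0$. For every $\eta>0$ there is $\tilde f\in C^\infty(Y)$, equal to $f$ outside a compact set, such that $|\tilde f-f|<\eta$ and $D\tilde f$ has no zeros.
\end{proposition}

\begin{proof}
Since $Y$ is connected, the zeros lie in an open set diffeomorphic to a disk. By uniformization, this set has a holomorphic coordinate $z$ whose range is $\bC$ or the unit disk. Choose a closed disk $B=\{|z|\leq r\}$ in it that contains all the zeros in its interior, and write $Df=q\,dz^2$.

By assumption, $q$ has winding number $0$ on $\partial B$, so it has a continuous argument $\vartheta$ there. Approximating $\vartheta$ by a trigonometric polynomial, we find a holomorphic polynomial $H$ with $|\im H-\vartheta|<\delta$ on $\partial B$, where $\delta$ is as in \eqref{E:sector}. Put $b:=qe^{-H}$. By continuity, there is $r'<r$ such that
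$$
b\neq0\quad\text{and}\quad|\arg b|\leq\delta\qquad\text{for } r'\leq|z|\leq r.
$$
Choose $\chi\geq0$ in $C_c^\infty(\{|z|<r\})$ so that $\delta\chi\geq|b|+1$ for $|z|\leq r'$. Let $\zeta$ be a holomorphic primitive of $e^{H/2}$, and set
$$
f_N:=f+N^{-2}\chi\cdot\varphi(N\zeta).
$$
All derivatives of $\varphi$ are bounded, $\zeta$ is holomorphic, and $(\zeta')^2=e^H$. Hence \eqref{E:D} gives
$$
Df_N=e^H\bigl(b+\chi\cdot\varphi_{zz}(N\zeta)+O(N^{-1})\bigr)dz^2
$$
uniformly on $B$, where $\varphi_{zz}(N\zeta)$ is the function \eqref{E:phizz} evaluated at $N\zeta$.

For $r'\leq|z|\leq r$, inequality \eqref{E:sector} gives $|b+\chi\varphi_{zz}(N\zeta)|\geq\delta|b|$. For $|z|\leq r'$ we use $|\varphi_{zz}|\geq\delta$, which is a special case of \eqref{E:sector}, and obtain $|b+\chi\varphi_{zz}(N\zeta)|\geq\delta\chi-|b|\geq1$. Both lower bounds are positive and independent of $N$. Thus $\tilde f=f_N$ has the required properties when $N$ is large.
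\end{proof}

We next construct the zeros that are to remain. The estimate on $f_z$ below will make them insensitive to the change of metric in \eqref{E:conf}.

\begin{proposition}\label{P:local}
For every $k\in\frac12\bZ$ there is a smooth function $f$ near $0\in\bC$ such that $f_{zz}\,dz^2$ has an isolated zero of index $k$ at $0$, and
\begin{equation}\label{E:small}
|f_z|=o(|f_{zz}|)\quad\text{as }z\to0.
\end{equation}
If $k\leq1$, then $f$ can be taken to be a homogeneous polynomial in $z,\bar z$ of degree at least $3$.
\end{proposition}

\begin{proof}
For $k=1,\frac12,0$ take $z^2\bar z^2$, $z^2\bar z+z\bar z^2$, $z^3\bar z+z\bar z^3$, respectively. Then $f_{zz}$ equals $2\bar z^2$, $2\bar z$, $6z\bar z$. For $k<0$ take $\re z^{2-2k}$, so that $f_{zz}$ is a nonzero multiple of $z^{-2k}$. In all these cases \eqref{E:small} follows from homogeneity.

Let $k>1$, and put $\mu=2-2k$, a nonzero integer. In the coordinates $z=e^{s+i\theta}$,
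$$
4z^2\partial_z^2=\partial_s^2-\partial_\theta^2-2i\partial_s\partial_\theta-2\partial_s+2i\partial_\theta .
$$
Therefore the function
$$
G:=\Bigl(\frac{s+s^2}{2\mu}+\frac{s^2}2\Bigr)\cos\mu\theta
$$
satisfies $4z^2G_{zz}=e^{i\mu\theta}$ on the unit circle. So $G_{zz}$ has no zeros near this circle, and its winding number along it is $\mu-2=-2k$.

For each integer $n\geq1$, choose a smooth function on the annulus $R=\{\frac12\leq|z|\leq1\}$ that equals $G(z)$ near $|z|=1$ and $2^{-n}G(2z)$ near $|z|=\frac12$. Apply Lemma \ref{L:finite} in the interior of $R$, with the Euclidean metric. The winding numbers along the two boundary circles agree, so the indices of the resulting zeros add up to $0$. Proposition \ref{P:cancel} now gives $G_n\in C^\infty(R)$, with the same values near $\partial R$, such that $(G_n)_{zz}$ has no zeros in $R$. Put
$$
C_n:=\|G_n\|_{C^n(R)}+\max_R\frac{|(G_n)_z|}{|(G_n)_{zz}|}.
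$$
For $j\geq0$, let $n_j$ be the largest $n\leq j+1$ with $C_n\leq C_1+j$. Then $n_j\to\infty$. Let $\lambda_0=1$ and $\lambda_{j+1}=2^{-n_j}\lambda_j$. Define $f(0)=0$ and
$$
f(z):=\lambda_jG_{n_j}(2^jz)\qquad\text{for }2^{-j-1}\leq|z|\leq2^{-j}.
$$
On both sides of the circle $|z|=2^{-j}$, $j\geq1$, and near it, this equals $\lambda_jG(2^jz)$. Hence $f$ is smooth in the punctured unit disk, $f_{zz}$ has no zeros there, and its winding number around $0$ is $-2k$.

Fix $l\geq0$. For large $j$ we have $n_j\geq l$, so the derivatives of order $l$ of $f$ on the $j$th annulus are bounded by $\lambda_j2^{jl}(C_1+j)$. This tends to $0$, because $(n_0+\cdots+n_{j-1})/j\to\infty$. Thus $f$ is smooth and flat at $0$. Finally, $|f_z|/|f_{zz}|\leq2^{-j}(C_1+j)$ on the $j$th annulus, which proves \eqref{E:small}.
\end{proof}

\section{The compact circle bundles}\label{S:compact}

Let $X$, $L$, $P=\{p_1,\ldots,p_m\}$ and $k_1,\ldots,k_m$ be as in Theorem \ref{T:general}. By uniformization and \eqref{E:potential}, $L$ has a metric $h_0$ such that $g_0:=g_{h_0}$ has constant curvature $K_0$. Fix any such $h_0$; it is real-analytic. In this section, $D$, $\Delta$, norms and integrals refer to $g_0$ unless another metric is indicated. Let
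$$
\cE:=\Bigl\{e\in C^\infty(X)\colon \Delta e=-2K_0e,\ \int_Xe=0\Bigr\},
$$
and let $e_1,\ldots,e_r$ be a basis of $\cE$. If $K_0\leq0$, then $r=0$. On the sphere $r=3$, and $\cE$ consists of the first spherical harmonics. These account for the obstruction in \cite{KW}, and the functions $\psi_i$ in the next statement serve to remove it.

\begin{proposition}\label{P:global}
There are $f,\psi_1,\ldots,\psi_r\in C^\infty(X)$ and $C>0$ such that:
\begin{itemize}
\item[(i)] the zero set of $Df$ is $P$, and the index at $p_j$ is $k_j$;
\item[(ii)] $|\partial f|+\sum_i(|\partial\psi_i|+|D\psi_i|)\leq C|Df|$ on $X$;
\item[(iii)] $\int_Xfe_l=0$ and $\int_X\psi_ie_l=\delta_{il}$ for all $i,l$.
\end{itemize}
If $k_j\leq1$ for all $j$, these functions can be chosen real-analytic.
\end{proposition}

\begin{proof}
Choose $f_1\in C^\infty(X)$ that coincides, in a holomorphic coordinate centered at each $p_j$, with the function of Proposition \ref{P:local} for $k=k_j$. We use the polynomial when $k_j\leq1$. By \eqref{E:D} and \eqref{E:small}, $Df_1=(1+o(1))(f_1)_{zz}\,dz^2$ near $p_j$. So $p_j$ is an isolated zero of $Df_1$ of index $k_j$, and $|\partial f_1|\leq|Df_1|$ near it.

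Suppose first that $r=0$. Apply Lemma \ref{L:finite} on $Y=X\setminus P$. The indices of all the zeros in $X$ add up to $\chi(X)$, so by \eqref{E:index} those in $Y$ add up to $0$. Proposition \ref{P:cancel} then gives $f$, equal to $f_1$ near $P$, that satisfies (i). Property (ii) holds near $P$, and elsewhere by compactness.

Suppose next that $X$ is the sphere. Then $P\neq\emptyset$ by \eqref{E:index}. The $e_l$ are real-analytic, hence linearly independent on every nonempty open set. So every such set supports smooth functions whose integrals against the $e_l$ are arbitrarily prescribed. Adding to $f_1$ a function with compact support in $X\setminus P$, we may therefore assume that $\int_Xf_1e_l=0$ for all $l$. Choose a small closed disk $V\subset X\setminus P$ on which $Df_1\neq0$, and choose $\psi_i$ supported in the interior of $V$ with $\int_X\psi_ie_l=\delta_{il}$. Now argue as before on $Y=X\setminus(P\cup V)$. We get $f_2$ satisfying (i), equal to $f_1$ near $P\cup V$, and as close to $f_1$ in the supremum norm as we wish. The numbers $s_i=\int_Xf_2e_i$ can thus be made so small that $D(f_1-\sum s_i\psi_i)\neq0$ on $V$. Then $f:=f_2-\sum s_i\psi_i$ and the $\psi_i$ satisfy (i)--(iii).

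Finally, suppose that all $k_j\leq1$. Let $d\geq3$ bound the degrees of the polynomials used at the $p_j$. Then $|Df|\geq c|z|^{d-2}$ near each $p_j$, for some $c>0$. By Taylor's formula, every smooth $\xi$ whose $d$-jet vanishes on $P$ satisfies
\begin{equation}\label{E:jet}
|\partial\xi|+|D\xi|\leq C'\|\xi\|_{C^{d+1}}|Df|\quad\text{on }X.
\end{equation}
Let $\Lambda$ be the continuous linear map on $C^{d+1}(X)$ that records the $d$-jets on $P$ and the integrals against the $e_l$. Real-analytic functions are dense in $C^{d+1}(X)$ and $\Lambda$ has finite rank, so $\Lambda$ has a linear right inverse, defined on its range, with real-analytic values. Consequently $f$ and the $\psi_i$ can be approximated in $C^{d+1}$ by real-analytic functions $\tilde f$ and $\tilde\psi_i$ with the same images under $\Lambda$. These satisfy (iii). By \eqref{E:jet}, we can arrange that $|D\tilde f-Df|\leq\frac12|Df|$, which gives (i). Applying \eqref{E:jet} to $\tilde f-f$ and to $\tilde\psi_i-\psi_i$ then gives (ii).
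\end{proof}

\subsection{From functions to curvatures. Proof of Theorems \ref{T:torus} and \ref{T:general}}
Let $f$ and $\psi_i$ be as in Proposition \ref{P:global}. The metric $e^vg_0$ has curvature $e^{-v}(K_0-\frac12\Delta v)$. For small $\eps$ we shall solve
\begin{equation}\label{E:curv}
K_0-\tfrac12\Delta v-\Bigl(K_0+c+\eps f+\sum_it_i\psi_i\Bigr)e^v=0,\qquad\int_X(e^v-1)=0.
\end{equation}
The unknowns are $c\in\bR$, $t\in\bR^r$, and $v\in C^{2,1/2}(X)$ orthogonal to $\cE$. The left sides define a smooth map into $C^{0,1/2}(X)\times\bR$ that vanishes at $\eps=0$, $(v,c,t)=0$. Its derivative in $(v,c,t)$ at this point is
\begin{equation}\label{E:lin}
(v,c,t)\mapsto\Bigl(-\tfrac12\Delta v-K_0v-c-\sum_it_i\psi_i,\ \int_Xv\Bigr).
\end{equation}
This operator is Fredholm of index $0$, since it arises from $-\frac12\Delta-K_0$ by imposing $r+1$ conditions and adding $r+1$ parameters. Suppose that $(v,c,t)$ lies in its kernel. Integrating the first component against $e_l$ gives $t_l=0$. Integrating it against $1$ then gives $c=0$. Hence $v\in\cE$, and so $v=0$. Thus \eqref{E:lin} is invertible.

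The implicit function theorem gives a solution $(v_\eps,c_\eps,t_\eps)$ of \eqref{E:curv} that depends smoothly on $\eps$ and vanishes at $\eps=0$. Differentiate the first equation at $\eps=0$ and integrate against $e_l$. By (iii), the derivative of $t_\eps$ vanishes at $0$. Therefore
\begin{equation}\label{E:orders}
\|v_\eps\|_{C^{2}}=O(\eps),\qquad t_\eps=O(\eps^2).
\end{equation}
By Schauder estimates, $v_\eps$ is smooth and tends to $0$ in $C^\infty$ as $\eps\to0$. If $f$ and the $\psi_i$ are real-analytic, so is $v_\eps$, as a solution of a real-analytic elliptic equation \cite{Mo}.

For $\eps>0$, the metric $g=e^{v_\eps}g_0$ has the same area as $g_0$, and
$$
K_g=K_0+c_\eps+\eps f_\eps,\qquad f_\eps:=f+\eps^{-1}\sum_it_{\eps,i}\psi_i.
$$
By \eqref{E:conf}, $\eps^{-1}D_gK_g=Df_\eps-\partial v_\eps\otimes\partial f_\eps$. Together with (ii) and \eqref{E:orders}, this yields
$$
\bigl|\eps^{-1}D_gK_g-Df\bigr|\leq C''\eps\,|Df|\quad\text{on }X,
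$$
with $C''$ independent of $\eps$. Once $C''\eps<1$, the differentials $D_gK_g$ and $Df$ have the same zeros, with the same indices.

By \eqref{E:potential}, $g=g_h$ for $h=h_0e^{-\sigma_\eps}$, where $\sigma_\eps\to0$ in $C^\infty$, and $\sigma_\eps$ is real-analytic when $v_\eps$ is. In view of Proposition \ref{P:cartan} and (i), this proves Theorem \ref{T:general} and Remark \ref{R:main}(a). Theorem \ref{T:torus} is the case $m=0$. \qed

\subsection{Arbitrary transverse symmetries}
We now consider a transverse infinitesimal automorphism $T$ that need not come from a free circle action, that is, a general Sasakian three-manifold. If $\sigma$ is a smooth $T$-invariant function, we can deform the CR structure by declaring $z$ and $w+i\sigma$ to be CR functions in each chart \eqref{E:rigid}. This is compatible with the changes of coordinates, preserves the symmetry $T$, and replaces $F$ by $F+\sigma$. When the result is strictly pseudoconvex, with $(F+\sigma)_{z\bar z}>0$, we call it a {\it change of potential}.

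\begin{theorem}\label{T:sasaki}
Let $M$ be a compact, strictly pseudoconvex CR manifold of dimension three with a transverse infinitesimal CR automorphism $T$. The following are equivalent:
\begin{itemize}
\item[(a)] After a change of potential, $M$ has no umbilical points.
\item[(b)] The flow of $T$ is periodic, and its orbit space is either a torus without cone points or a sphere with four cone points of order two.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (b) involves only $T$, so in proving that (a) implies (b) we may assume that $M$ itself has no umbilical points. Let $\theta$ be the contact form with $\theta(T)=1$. The closure $\Gamma$ of the flow of $T$ in the isometry group of the Webster metric is a torus. It preserves the CR structure, $T$ and $\theta$, and hence the transverse metric $g$ and the differential $D_gK_g$.

An element of the stabilizer $\Gamma_p$ of a point $p$ fixes $T_p$ and acts on $T_p^{1,0}M$ by a scalar $\lambda$. Being an isometry, it is determined by $\lambda$. Since $D_gK_g\neq0$, we have $\lambda^2=1$. So every stabilizer has at most two elements. Now let $S$ be a vector field in the Lie algebra of $\Gamma$. Then $d(\theta(S))+\iota_Sd\theta=0$. At a critical point $p$ of $\theta(S)$ we thus have $S_p=aT_p$ for some $a\in\bR$. As $\Gamma_p$ is finite, $S=aT$ everywhere. Hence $\Gamma$ is a circle.

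The orbit space is a compact Riemann surface, of genus $\gamma$, with some number $\nu$ of cone points, all of order two. Away from these, $D_gK_g$ descends to a quadratic differential without zeros. At a cone point the coordinate on the orbit space is $\xi=z^2$, and $q\,dz^2=q\,d\xi^2/4\xi$ with $q(0)\neq0$. The index there is $\frac12$. Therefore $\nu/2=2-2\gamma$, so $(\gamma,\nu)$ is $(1,0)$ or $(0,4)$.

Conversely, assume (b). As a complex orbifold, the orbit space is $E/\Pi$, where $E$ is an elliptic curve and $\Pi$ is either trivial or generated by $z\mapsto-z$. We claim that $E$ carries a smooth $\Pi$-invariant function $f$ with $f_{zz}\neq0$ everywhere. For trivial $\Pi$, this follows from Lemma \ref{L:finite} and Proposition \ref{P:cancel}. Otherwise let $Z$ be the set of the four fixed points, and start from an invariant function that equals $\re(z-z_0)^2$ near each $z_0\in Z$. Apply Lemma \ref{L:finite} on $Y=(E\setminus Z)/\Pi$, with its flat metric. The indices of the zeros in $Y$ add up to $\frac12\chi(E)=0$, so Proposition \ref{P:cancel} removes them. This proves the claim.

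We may assume that $f$ has mean zero. Solve $\psi_{xx}+\psi_{yy}=-2f$ with $\psi$ invariant. As in \eqref{E:explicit}, the metric $g=e^{\eps\psi}|dz|^2$ has $D_gK_g\neq0$ everywhere for small $\eps>0$. Multiply $g$ by a constant so that it has the same area as the lift $g_1$ to $E$ of the transverse metric of $M$. Then $g=g_1+\sigma_{z\bar z}|dz|^2$ for a smooth $\Pi$-invariant function $\sigma$. The change of potential by $\sigma$ has transverse metric $g$, and Proposition \ref{P:cartan} gives (a).
\end{proof}

\section{Concluding remarks}\label{S:concluding}

At an orbit of index greater than $1$, the curvature that we construct is constant to infinite order. The domain of Remark \ref{R:main}(a) is therefore not real-analytic. The condition $k_j\leq1$ in the real-analytic part of Theorem \ref{T:general} is the bound in Loewner's conjecture. We have shown that it is sufficient, and have not addressed its necessity.

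The proof of Theorem \ref{T:general} perturbs a metric of constant curvature. The orbit space of a weighted circle action $(z,w)\mapsto(e^{iat}z,e^{ibt}w)$ on $S^3$, with $a\neq b$ coprime positive integers, carries no such metric. By Theorem \ref{T:sasaki}, a strictly pseudoconvex CR structure on $S^3$ for which this action is a transverse symmetry always has umbilical points. One may ask {\it which finite configurations of umbilical orbits occur on the boundaries of strictly pseudoconvex, weighted circular domains in $\bC^2$.}

\end{document}
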